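\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,float}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Ot}{\widetilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\mainstatement}{%
Let $\varepsilon,\delta\in(0,1)$. One pass over an insertion-only graph stream
suffices to output a number that, with probability at least $1-\delta$, lies
within $\varepsilon T$ of $T$. The space required is
\[
O\left(\frac{m}{T}\left(\Delta_E+\sqrt{\Delta_V}\right)\log n\,
\frac{\log\frac1\delta}{\varepsilon^2}\right)
\]
bits.}

\title{Optimal Triangle Counting in the Stream from One Random Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
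\maketitle

\begin{abstract}
\noindent
Jayaram and Kallaugher showed that the number $T$ of triangles in an
arbitrary-order stream of $m$ edges can be approximated in space
\[
\Ot\left(\frac{m}{T}\left(\Delta_E+\sqrt{\Delta_V}\right)\right),
\]
where no edge lies in more than $\Delta_E$ triangles and no vertex in more than
$\Delta_V$. We give a simpler proof, with the same dependence on all parameters.
It rests on an experiment with one parameter $k$: choose a single random vertex,
keep each of its neighbors with probability $1/k$, and count the later edges
between kept neighbors. For $k\ge\max\{\Delta_E,\sqrt{\Delta_V}\}$, the second
moment of this count is at most four times its mean. The theorem follows by
standard pairwise independent repetition.
\end{abstract}

\section{Introduction}
Counting triangles is a central problem in graph streaming, and its one-pass
space complexity was determined, up to a logarithmic factor, by Jayaram and
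Kallaugher~\cite{JK21}. This paper proves their upper bound using a simpler
estimator.

\paragraph{Graph Streaming.}
In the insertion-only model, the $m$ edges of a simple graph $G$ on $n$ known
vertices arrive once each, in an order fixed in advance by an adversary. An
algorithm reads them in one pass and is charged for its memory. We write $T$ for
the number of triangles in $G$, and $\Delta_E$ and $\Delta_V$ for the largest
number of triangles through one edge and through one vertex, respectively.

\paragraph{Triangle Counting in Graph Streams.}
The problem goes back to~\cite{BKS02}, who showed that it needs $\Omega(n^2)$
bits in the worst case but becomes easier when $T$ is large. Sampling algorithms
followed~\cite{JG05,BFLMS06}, leading to the bound $\Ot(md/T)$ of~\cite{PTTW13}
for graphs of maximum degree $d$. (The notation $\Ot$ hides logarithmic factors
and the dependence on the accuracy.)

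\paragraph{Additional Graph Parameters for Triangle Counting.}
Sharper bounds take account of how the triangles overlap. There are lower bounds
of $\Omega(m\Delta_E/T)$~\cite{BOV13} and
$\Omega(m\sqrt{\Delta_V}/T)$~\cite{KP17}. The algorithm of~\cite{PT12} uses
$\Ot(m\Delta_E/T+m/\sqrt T)$ space, and that of~\cite{KP17} meets both lower
bounds apart from an additional term $\Ot(m/T^{2/3})$. The following theorem
removed that term.

\begin{theorem}[\cite{JK21}]\label{thm:main}
\mainstatement
\end{theorem}

\noindent
The conventions behind this statement, which are those of~\cite{JK21}, are given
in Remark~\ref{rem:params}.

\paragraph{Our Proof.}
The algorithm of~\cite{JK21} samples vertices at a rate $p$ and edges at a rate
$q$. Its analysis classifies all pairs of triangles in the graph by how they
meet, and then balances $p$ against $q$ so as to control three variance terms
while keeping both rates at most $1$. The resulting estimator is then averaged
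over many copies.

Our estimator looks at just one vertex, and so has no vertex sampling rate. This
removes three parts of the argument.
\begin{itemize}
\item Two triangles found from different vertices never occur in the same
experiment, so the analysis does not have to consider such pairs. What remains
is one conditional expectation inside one neighborhood.
\item There are no rates to balance. A single integer $k$ stands for both
$\Delta_E$ and $\sqrt{\Delta_V}$, and the bound on the second moment does not
depend on how $T$ compares with either.
\item Vertex sampling and averaging are no longer separate stages. One pairwise
independent average does the work of both.
\end{itemize}

The underlying idea, to subsample the edges at random vertices and wait for the
closing edges, belongs to~\cite{JK21}, and the three summands in
Lemma~\ref{lem:second} correspond to their three variance terms. Detecting a
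triangle when its last edge arrives is older; see, for example,~\cite{PTTW13}.
The other tools are standard: computing a second moment by conditioning on one
event~\cite[Section~4.3]{AS16}, two-point sampling~\cite{CG89}, and taking a
median of averages~\cite{BGG93,AMS99}. Our contribution is the reduction to the
one-vertex experiment.

\paragraph{Other Related Work.}
Chakrabarti and Haris~\cite{CH21} extend Theorem~\ref{thm:main} to simplices in
hypergraphs. Chakraborty et al.~\cite{CCG26} extend it to streams with repeated
edges, keeping the two rates of~\cite{JK21} and adding a third. For a one-pass
algorithm in the different setting of randomly ordered streams,
see~\cite{EGLM26}.

\section{Overview of the Algorithm}
Take $k\approx\max\{\Delta_E,\sqrt{\Delta_V}\}$. A \emph{probe} chooses a uniform
vertex $u$ and remembers each neighbor of $u$ with probability $1/k$. It finds a
triangle whenever an edge arrives between two remembered neighbors. On average,
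a probe
\[
\text{stores }\ \frac{2m}{nk}\ \text{ vertices}
\qquad\text{and}\qquad
\text{finds }\ \frac{T}{nk^2}\ \text{ triangles.}
\]
Each triangle found therefore costs $2mk/T$ stored vertices, which is the bound
we are aiming for.

Our choice of $k$ ensures that the finds do not come in large clumps: given that
a probe finds a particular triangle, it finds at most four in expectation. An
accurate estimate thus needs only enough probes to find about $1/\varepsilon^2$
triangles in total.

This may be more probes than we have words of memory. However, the probes need
only be pairwise independent, so their vertices can be recomputed from one short
seed, and they can share one counter. A probe that has remembered no neighbor
then occupies no space.

\section{The Triangle Counting Algorithm}
\begin{remark}\label{rem:params}
As in~\cite{JK21}, the algorithm needs advance bounds on the graph parameters.
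We assume it is given a number $T_0$ and an integer $k$ with
\[
1\le T_0\le T,\qquad \Delta_E\le k,\qquad \Delta_V\le k^2 .
\]
Since $k=n$ always qualifies, we may assume $k\le n$. We prove the space bound
$O\bigl(\frac{mk}{\varepsilon^2T_0}\log n\log\frac1\delta\bigr)$, with logarithms
taken to be at least $1$. This is Theorem~\ref{thm:main} when the given bounds
are tight up to constant factors. As in~\cite{JK21}, it is a bound on expected
space and requires no knowledge of $m$. We also show that it can be made to hold
on every execution if $m$ is known up to a constant factor.
\end{remark}

\subsection{Description of the Algorithm}
\begin{algorithm}[H]
\caption{A probe}\label{alg:probe}
\begin{algorithmic}[1]
\State choose a uniformly random vertex $u$, and set $W\gets\emptyset$, $Y\gets0$
\For{each edge $e$ of the stream}
\State \textbf{if} both ends of $e$ are in $W$ \textbf{then} $Y\gets Y+1$
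\State \textbf{if} $u$ is an end of $e$ \textbf{then} add the other end to $W$
with probability $1/k$
\EndFor
\State \textbf{return} $Y$
\end{algorithmic}
\end{algorithm}

All coin tosses are independent. From now on, $W$ and $Y$ denote the values at
the end of the stream.

\subsection{Analysis of the Algorithm}
\begin{lemma}\label{lem:space}
$\E|W|=2m/(nk)$.
\end{lemma}
\begin{proof}
The expected degree of $u$ is $2m/n$, and each neighbor is kept with probability
$1/k$.
\end{proof}

Call the last edge of a triangle to arrive its \emph{base}, and the opposite
vertex its \emph{apex}. For a triangle $t$, let $A_t$ be the event that $u$ is
the apex of $t$ and both ends of its base are in $W$. The edge $vw$ increments
$Y$ exactly when $uv$ and $uw$ arrived earlier and both $v$ and $w$ were kept.
Hence
\[
Y=\sum_t \mathbf 1_{A_t}.
\]

\begin{lemma}\label{lem:mean}
$\E Y=T/(nk^2)$.
\end{lemma}
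\begin{proof}
Each of the $T$ events $A_t$ has probability $\frac1n\cdot\frac1k\cdot\frac1k$.
\end{proof}

\begin{lemma}\label{lem:second}
$\E Y^2\le4\,\E Y$.
\end{lemma}
\begin{proof}
Let $t$ have base $vw$. Conditioning on $A_t$ fixes $u$ and puts $v,w$ in $W$,
while every other neighbor of $u$ is still kept independently with probability
$1/k$. Apart from $t$, at most $2\Delta_E$ triangles with apex $u$ contain $uv$
or $uw$, and each of these needs one more vertex to be kept. The remaining
triangles with apex $u$, at most $\Delta_V$ of them, each need two. So
\[
\E[Y\mid A_t]\le1+\frac{2\Delta_E}{k}+\frac{\Delta_V}{k^2}\le4,
\]
and $\E Y^2=\sum_t\Pr[A_t]\,\E[Y\mid A_t]\le4\,\E Y$.
\end{proof}

It remains to repeat the experiment.

\begin{restated}
\mainstatement
\end{restated}
\begin{proof}
Add isolated vertices to make $n$ a power of two. We may assume
$\varepsilon\ge n^{-2}$, since otherwise $\varepsilon^{-2}\ge T$ and the space
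bound allows us to store the whole graph.

A \emph{run} consists of
\[
R=\left\lceil\frac{32\,nk^2}{\varepsilon^2T_0}\right\rceil
\]
probes with independent coins and pairwise independent vertices
$u_1,\dots,u_R$. To generate the vertices, identify the indices $i$ with distinct
elements of the smallest field $\mathbb F_{2^\ell}$ of size at least
$\max\{n,R\}$. Choose $a,b$ independently and uniformly from this field, and let
$u_i$ be the first $\log_2n$ bits of $ai+b$. These are uniform and pairwise
independent, because $(a,b)\mapsto(ai+b,aj+b)$ is a bijection for $i\ne j$. The
run outputs $nk^2C/R$, where $C=Y_1+\dots+Y_R$ is the total count of the probes.

\emph{Accuracy.} By Lemma~\ref{lem:mean}, $\E C=RT/(nk^2)\ge32/\varepsilon^2$,
and the output has mean $T$. The $Y_i$ are pairwise independent, so
Lemma~\ref{lem:second} gives $\Var C\le4\,\E C$. By Chebyshev's inequality, the
output misses $T$ by more than $\varepsilon T$ with probability at most
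$4/(\varepsilon^2\,\E C)\le1/8$.

\emph{Space.} A run stores $a$, $b$, the counter $C$, and a growing list of the
pairs $(i,v)$ with $v$ in the set $W_i$ of probe $i$. It processes an edge by
looping over $i$ and recomputing $u_i$. As $R=n^{O(1)}$, each stored item takes
$O(\log n)$ bits. Since $T_0\le n\Delta_V\le nk^2$, we have
$R\le33\,nk^2/(\varepsilon^2T_0)$, so by Lemma~\ref{lem:space} the expected final
length of the list is
\[
R\cdot\frac{2m}{nk}\le s:=\frac{66\,mk}{\varepsilon^2T_0}.
\]
Also $s\ge1$, because $T_0\le m\Delta_E\le mk$. A run therefore uses
$O(s\log n)$ bits in expectation. If we know a bound $M\ge m$ with $M=O(m)$, we
can enforce this on every execution by abandoning the run, with output $0$, when
its list would exceed $8sM/m=528Mk/(\varepsilon^2T_0)$ pairs. By Markov's
inequality, this happens with probability at most $1/8$.

In either case a run fails with probability at most $1/4$. Perform $L$
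independent runs in parallel, where $L$ is the least odd integer that is at least
$8\ln(1/\delta)$, and return the median output. It is inaccurate only if at least
half the runs fail, which by Hoeffding's inequality has probability at most
$e^{-L/8}\le\delta$. The total space is $O(Ls\log n)$, as required.
\end{proof}

\section{Conclusion}
The optimal one-pass bound for triangle counting follows from an inequality about
a single neighborhood, $1+2\Delta_E/k+\Delta_V/k^2\le4$. This inequality also
explains the form of the bound: each triangle found costs about $mk/T$ words, and
$\max\{\Delta_E,\sqrt{\Delta_V}\}$ is, up to a constant, the smallest $k$ for
which its left side stays bounded.

Theorem~\ref{thm:main} concerns only space, and we have not tried to optimize
update time, which is polynomial in $n$ per run as described. Our argument also
does not address the questions raised in~\cite{JK21} about streams with deletions
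and about dense graphs.

\end{document}
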